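# A short proof of simultaneous polynomial approximation in Jacobi-weighted Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan Xu proved that one polynomial can approximate a function and its first $s$ derivatives at the optimal rates in $L^p$ with weight $(1-x)^\alpha(1+x)^\beta$, provided that $\alpha=0$ or $\beta=0$. For general parameters he proved a weaker estimate. We give one short proof of both results, using only Taylor's formula, Fubini's theorem and Hölder's inequality. It yields the optimal rates for all $\alpha,\beta>-1$, with the smallest possible degree and a constant independent of $p$.

## 1. Introduction

Let $\alpha,\beta>-1$ and $w(x)=(1-x)^\alpha(1+x)^\beta$. For $1\le p<\infty$ write
$$\|f\|=\Big(\int_{-1}^1|f|^p\,w\,dx\Big)^{1/p}.$$
For $p=\infty$, let $\|f\|$ be the unweighted essential supremum of $|f|$. Let $\Pi_n$ be the space of polynomials of degree at most $n$, and put $E_n(f)=\min_{q\in\Pi_n}\|f-q\|$.

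For an integer $s\ge1$, let $W_p^s$ be the set of real functions $f$ such that $f^{(s-1)}$ is locally absolutely continuous on $(-1,1)$ and $\|f^{(s)}\|<\infty$. This contains the space used in [9], which also requires $f\in C^{s-1}[-1,1]$, or $f\in C^s[-1,1]$ when $p=\infty$.

### Known results

The two main theorems of Xu [9, Theorems 1.1 and 1.2] provide polynomials $P\in\Pi_{2n}$ such that, respectively,
$$\sum_{k=0}^s\|f^{(k)}-P^{(k)}\|\le C\,E_n(f^{(s)})\qquad\text{for all }\alpha,\beta>-1,\tag{1}$$
$$\|f^{(k)}-P^{(k)}\|\le C\,n^{k-s}E_n(f^{(s)}),\quad 0\le k\le s,\qquad\text{if }\alpha=0\text{ or }\beta=0.\tag{2}$$

Xu's proof uses two substantial results from the literature. One is the uniform boundedness in $L^p(w)$ of smoothed Fourier–Jacobi sums. The other is the weighted Jackson inequality $E_n(h)\le Cn^{-j}\|(1-x^2)^{j/2}h^{(j)}\|$. He obtains (1) from Hardy-type estimates. He obtains (2) by Aubin–Nitsche duality, which needs a weighted regularity estimate for a boundary value problem of order $2s-k$. The restriction on $\alpha,\beta$ comes from that estimate.

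Other work treats special cases and related problems.

- For $p=\infty$, Kilgore [6] gave an elementary proof of a pointwise strengthening of (2).
- For $p=2$, estimates in first-order weighted Sobolev norms are due to Canuto and Quarteroni [1] and Guo and Wang [5], among others.
- Li and Xu [8] treated the unweighted ball. Figueroa [4] obtained the optimal rates on the ball for $p=2$, $k\in\{0,1\}$ and all weights $(1-|x|^2)^\alpha$ with $\alpha>-1$. Both papers use Sobolev orthogonal polynomials.
- There is an extensive theory in which the $k$-th derivative carries the additional factor $(1-x^2)^{k/2}$; see [3, 7]. In (1) and (2) all derivatives carry the same weight.

### The result

**Theorem.** *Let $\alpha,\beta>-1$ and $s\ge1$. There is a constant $C=C(\alpha,\beta,s)$ with the following property. For every $1\le p\le\infty$, $n\ge1$ and $f\in W_p^s$ there is $P\in\Pi_{n+s}$ such that*
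$$\|f^{(k)}-P^{(k)}\|\le C\,n^{k-s}E_n(f^{(s)}),\qquad 0\le k\le s.\tag{3}$$

For $n\ge s$ we have $\Pi_{n+s}\subset\Pi_{2n}$, so the Theorem contains both (1) and (2). The degree $n+s$ cannot be lowered: if $f=x^{n+s}$, then $E_n(f^{(s)})=0$, which forces $P=f$. The same example shows that (1) and (2) with $P\in\Pi_{2n}$ must be read with $n\ge s$.

The main contribution is the proof, which is contained entirely in Section 2. It uses no orthogonal expansions, no duality and no previous approximation theorem, and it treats all $p$, $\alpha$ and $\beta$ together. To my knowledge, the removal of the condition "$\alpha=0$ or $\beta=0$" for general $p$ and $s$ is also new.

The idea is that (3) asks only for resolution $1/n$, even at the endpoints. An ordinary convolution achieves this, and convolution commutes with differentiation. The only obstacle is that the weight degenerates at $\pm1$. We avoid it by first discarding $f^{(s)}$ on the two end intervals of length $1/n$.

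The individual devices are classical. Convolution with a polynomial on a doubled interval comes from Landau's proof of the Weierstrass theorem. The kernel is Jackson's, and its combination with higher differences is Stechkin's; see [2, Chapter 7]. Treating the end intervals separately is standard in weighted approximation [3]. The final step is Schur's test. Everything needed from these sources is proved below.

## 2. Proof of the Theorem

In this section $C$ denotes constants that depend only on $\alpha,\beta,s$. We construct a linear operator $L_n:W_p^s\to\Pi_{n+s}$ such that
$$\|(f-L_nf)^{(k)}\|\le C\,n^{k-s}\|f^{(s)}\|,\qquad 0\le k\le s.\tag{4}$$
This suffices. Choose $Q\in\Pi_{n+s}$ with $\|f^{(s)}-Q^{(s)}\|=E_n(f^{(s)})$. Then (4), applied to $f-Q$, is (3) for
$$P=Q+L_n(f-Q).$$

Put $M=2+\max(\alpha,\beta,0)$ and $a=1-1/n$. Fix an even integer $r\ge M+s$.

### Step 1. The operator

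Let $m$ be the largest odd integer with $r(m-1)\le n$. Then $n/(2r)\le m\le n$. Since $m$ is odd, the formula
$$D(u)=\frac{\sin m\vartheta}{m\sin\vartheta},\qquad u=2\sin\vartheta,\quad|\vartheta|\le\frac\pi2,$$
defines an even polynomial of degree $m-1$ in $u\in[-2,2]$. It satisfies $|D(u)|\le\min\{1,\,2/(m|u|)\}$, and $D(u)\ge2/\pi$ for $|u|\le1/m$.

Let $J=D^r/\int_{-2}^2D^r$ on $[-2,2]$, and $J=0$ elsewhere. Then $J$ agrees on $[-2,2]$ with an element of $\Pi_n$, and
$$\int_{\mathbb R}J=1,\qquad 0\le J(u)\le C\,n\,(1+n|u|)^{-r}.\tag{5}$$

Let $g=f^{(s)}$ on $[-a,a]$ and $g=0$ elsewhere, so that $g\in L^1(\mathbb R)$. Define
$$F(x)=\sum_{j=0}^{s-1}f^{(j)}(0)\frac{x^j}{j!}+\int_0^x\frac{(x-t)^{s-1}}{(s-1)!}\,g(t)\,dt,\qquad x\in\mathbb R.$$
Thus $F=f$ on $[-a,a]$, and $F$ continues beyond $\pm a$ as the Taylor polynomial of $f$ of degree $s-1$ at $\pm a$. Set
$$L_nf(x)=\sum_{j=1}^s(-1)^{j-1}\binom sj\int_{\mathbb R}F(x+ju)\,J(u)\,du,\qquad|x|\le1.$$

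Differentiate $s$ times under the integral sign, the last time by Fubini's theorem, and substitute $t=x+ju$. This gives
$$(L_nf)^{(s)}(x)=\sum_{j=1}^s\frac{(-1)^{j-1}}{j}\binom sj\int_{-a}^af^{(s)}(t)\,J\Big(\frac{t-x}{j}\Big)\,dt.\tag{6}$$
The argument of $J$ lies in $[-2,2]$, so the right side is a polynomial in $x$ of degree at most $n$. Hence $L_nf\in\Pi_{n+s}$.

### Step 2. One pointwise bound for all derivatives

For $x,t\in(-1,1)$ put
$$K(x,t)=\begin{cases}n\,(1+n|x-t|)^{-M}&\text{if }|t|\le a,\\ n&\text{if }a<t<x\ \text{ or }\ x<t<-a,\\ 0&\text{otherwise,}\end{cases}$$
and let
$$G(x)=\int_{-1}^1K(x,t)\,|f^{(s)}(t)|\,dt.$$
We claim that on $(-1,1)$
$$|(L_nf)^{(s)}|\le C\,G,\qquad|(f-L_nf)^{(k)}|\le C\,n^{k-s}\,G\quad(0\le k<s).\tag{7}$$

The first bound follows at once from (5) and (6). For the second, put $\nu=s-k-1$ and split $f-L_nf=(f-F)+(F-L_nf)$.

The function $(f-F)^{(k)}$ vanishes on $[-a,a]$. For $a<\pm x<1$, Taylor's formula gives
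$$|(f-F)^{(k)}(x)|=\Big|\int_{\pm a}^x\frac{(x-t)^\nu}{\nu!}f^{(s)}(t)\,dt\Big|\le n^{-\nu-1}G(x),$$
because $|x-t|\le1/n$ in the integral.

Since $\int J=1$, we also have
$$(F-L_nf)^{(k)}(x)=\int_{\mathbb R}\Big[\sum_{j=0}^s(-1)^j\binom sjF^{(k)}(x+ju)\Big]J(u)\,du.$$
The bracket is an $s$-th difference. It is therefore unchanged if we subtract from $F^{(k)}$ its Taylor polynomial at $x$ of degree $\nu<s$. By the integral form of the remainder, the bracket is at most $C|u|^\nu\int_{|t-x|\le s|u|}|g(t)|\,dt$ in absolute value.

By (5) and $r-\nu\ge M+1$, we have $|u|^\nu J(u)\le Cn^{1-\nu}(1+n|u|)^{-M-1}$. Interchanging the integrals gives
$$|(F-L_nf)^{(k)}(x)|\le C\int_{-a}^a|f^{(s)}(t)|\int_{|u|\ge|x-t|/s}\frac{n^{1-\nu}\,du}{(1+n|u|)^{M+1}}\,dt\le C\,n^{-\nu-1}G(x).$$
Since $-\nu-1=k-s$, this proves (7).

### Step 3. The weight

By (7), the estimate (4) follows once we show that $\|G\|\le C\|f^{(s)}\|$. For this it is enough to check that
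$$\int_{-1}^1K(x,t)\,dt\le3,\qquad\int_{-1}^1K(x,t)\,w(x)\,dx\le C\,w(t).\tag{8}$$
Indeed, the first inequality settles $p=\infty$. For $p<\infty$, it gives by Hölder's inequality
$$G(x)^p\le3^{p-1}\int_{-1}^1K(x,t)\,|f^{(s)}(t)|^p\,dt.$$
Integrate against $w(x)\,dx$ and use the second inequality. The result is $\|G\|\le3^{1-1/p}C^{1/p}\|f^{(s)}\|\le\max(3,C)\|f^{(s)}\|$.

The first inequality in (8) holds because $\int_{\mathbb R}n(1+n|u|)^{-2}du=2$ and $n(1-a)=1$.

For the second, by symmetry we may assume $t\ge0$. Put $d=1-t\in(0,1]$. Since $d^\alpha\le2w(t)$, it suffices to bound the integral by $Cd^\alpha$. Note that $w(x)\le C(1-x)^\alpha$ for $x\ge-\frac12$. In particular, $\int_t^1w\le Cd^{\alpha+1}$.

If $t>a$, then $nd<1$, and the integral equals $n\int_t^1w\le Cd^\alpha$.

If $t\le a$, then $nd\ge1$, and each of the following three ranges contributes at most $Cd^\alpha$.

- For $x>1-\frac d2$ we have $K(x,t)\le1/|x-t|\le2/d$. The integral of $w$ over this range is at most $Cd^{\alpha+1}$.
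- For $-\frac12\le x\le1-\frac d2$ we have $\frac12\le\frac{1-x}{d}\le1+n|x-t|$. Hence $w(x)\le Cd^\alpha(1+n|x-t|)^{M-2}$, and so $K(x,t)w(x)\le Cd^\alpha\,n(1+n|x-t|)^{-2}$.
- For $x<-\frac12$ we have $K(x,t)\le Cn^{1-M}\le Cd^{M-1}\le Cd^\alpha$, and $w$ is integrable.

This proves (8), and with it the Theorem. ∎

## 3. The rates are sharp

As Xu notes for (2), the power of $n$ cannot be improved for any fixed $k$. Here is a direct check, valid for all $\alpha,\beta,p$, even if degree $N=2n+s$ is allowed.

Put $\lambda=4\pi N$ and choose $f$ with $f^{(k)}(x)=\sin\lambda x$. Then $n^{k-s}E_n(f^{(s)})\le C$. The interval $[-\frac12,\frac12]$ consists of $2N$ periods of $\sin\lambda x$. If $P\in\Pi_N$, then $P^{(k)}$ changes sign inside at most $N$ of them. Each remaining period contains a half-period on which $P^{(k)}(x)\sin\lambda x\le0$. Therefore
$$\int_{-1/2}^{1/2}|f^{(k)}-P^{(k)}|\,dx\ge N\cdot\frac2\lambda=\frac1{2\pi}.$$
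By Hölder's inequality, $\|f^{(k)}-P^{(k)}\|$ is bounded below by a positive constant independent of $n$.

## Appendix. Xu's particular polynomials

Nothing above depends on this appendix. Xu also gives versions of (1) and (2) for a specific polynomial [9, Theorems 4.2 and 5.3]. We show that these too can be obtained without the boundary value problem. Here $f$ belongs to Xu's space, and constants may also depend on $p$ and on the base point $\theta$.

Let $p_j$ be the orthonormal polynomials for $w$. Let $\eta$ be smooth, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Put
$$V_nh=\sum_{j\ge0}\eta(j/n)\Big(\int_{-1}^1hp_jw\Big)p_j.$$
For $\theta\in[-1,1]$, Xu's polynomial $X\in\Pi_{2n+s}$ is determined by $X^{(s)}=V_nf^{(s)}$ and $X^{(k)}(\theta)=f^{(k)}(\theta)$ for $k<s$. The estimate for its $s$-th derivative is the known inequality
$$\|h-V_nh\|\le C\,E_n(h),\tag{9}$$
valid for $h\in L^p(w)$, or $h\in C[-1,1]$ if $p=\infty$; see [10]. We take (9) as given in this appendix only.

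**Proposition.** *Put $e_k=(f-X)^{(k)}$ for $0\le k\le s$.*

*(a) Suppose that $|\theta|<1$, or that $\theta=-1$ and $\beta<p-1$ (with $\beta=0$ also allowed when $p=1$). Then $\|e_k\|\le CE_n(f^{(s)})$.*

*(b) If $\theta=-1$ and $\beta=0$, then (3) holds with $P=X$.*

*(c) If $\theta=-1$, $s=1$ and $\beta\le p/2-1$, then (3) holds with $P=X$.*

*The corresponding statements for $\theta=1$ follow by reflection.*

*Proof.* By (9), $\|e_s\|\le CE_n(f^{(s)})$. Also $e_s\perp\Pi_n$ with respect to $w$, and $e_k(x)=\int_\theta^xe_{k+1}$ for $k<s$.

(a) If $|\theta|<1$, the indicator of "$t$ lies between $\theta$ and $x$" satisfies (8). Hence $x\mapsto\int_\theta^x|h|$ has norm at most $C\|h\|$. The case $\theta=-1$ reduces to $\theta=0$, since $\int_{-1}^0|h|\le C\|h\|$ by Hölder's inequality. Thus $\|e_k\|\le C\|e_{k+1}\|$, which proves (a).

By (a), we may assume in (b) and (c) that $n$ is large. If $h\perp\Pi_{2N}$ with $N\ge2$, then $V_Nh=0$. So (9), together with (4) for $s=1$, gives
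$$\|h\|\le CE_N(h)\le CN^{-1}\|h'\|.\tag{10}$$

(b) By Fubini's theorem, for $j\ge0$,
$$\int_{-1}^1e_k(x)\,(1-x)^{j+\alpha}dx=\frac1{j+\alpha+1}\int_{-1}^1e_{k+1}(x)\,(1-x)^{j+1+\alpha}dx.$$
By downward induction, $e_k\perp\Pi_{n-s+k}$. Then (10) gives $\|e_k\|\le Cn^{-1}\|e_{k+1}\|$, which proves (b).

(c) For $j\ge1$, the Jacobi differential equation shows that $\int_t^1p_jw$ is a constant multiple of $(1-t^2)p_j'(t)w(t)$. By Fubini's theorem, $e_0\perp p_j$ for $1\le j\le n-1$. So $e_0-\mu\perp\Pi_{n-1}$, where $\mu$ is the $w$-mean of $e_0$. By (10), $\|e_0-\mu\|\le Cn^{-1}\|e_1\|$.

To bound $\mu$, carry out Step 1 with $r$ large enough that $r>2\beta+3$, and put $q(x)=D(\sqrt{1+x})^r$. Then $q\in\Pi_{n-1}$ and
$$0\le q(x)\le C(1+n\sqrt{1+x})^{-r},\qquad\int_{-1}^1qw\ge C^{-1}n^{-2\beta-2}.$$
On $[-1,0]$, Hölder's inequality and $\beta\le p/2-1$ give $|e_0(x)|\le C\sqrt{1+x}\,\|e_1\|$. On $[0,1]$ we use $q\le Cn^{-r}$ and $\|e_0\|\le C\|e_1\|$. Together these yield
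$$|\mu|\int_{-1}^1qw=\Big|\int_{-1}^1e_0\,qw\Big|\le Cn^{-2\beta-3}\|e_1\|.$$
Hence $|\mu|\le Cn^{-1}\|e_1\|$, which proves (c). ∎

For $p=2$, the same proof applies with the Fourier–Jacobi partial sum in place of $V_n$. Finally, (4) and (9) show that $X+L_n(f-X)\in\Pi_{2n+s}$, which depends linearly on $f$, satisfies (3) for all $\alpha,\beta>-1$.
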